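# Critical exponents of scalar correlation functions for the $U_qSU(2)$ invariant spin-$\frac12$ Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the ground state averages $\langle g_{k,l}\rangle$ of the scalar two-point operators of the open $U_qSU(2)$ invariant $XXZ$ chain at $q=\exp(\frac{i\pi}{m+1})$. Arndt and Heinzel proposed the bulk exponent $\frac{m-1}{m+1}$, but numerical work has not settled the exponents for $m>3$. We derive an exact identity that writes $\langle g_{1,l}\rangle-\langle g_{1,l+1}\rangle$ as a sum of random-cluster quantities, all of one sign when $m\ge3$. For every real $m>3$ we deduce that this difference decays with exponent $x+x_s$ and the end-to-end correlation with exponent $2x_s$, where $x=\frac{m^2+3}{2m(m+1)}$ and $x_s=\frac{m-1}{m+1}$. For integer $m$, reflection positivity gives the corresponding lower bound with both points in the bulk. The proposed bulk exponent is therefore not the leading one for $m>3$. For the three state Potts model we obtain $x=\frac7{15}$ and $x_s=\frac23$.

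## 1. Introduction

Let $N$ be even, and let $e_1,\dots,e_{N-1}$ generate the Temperley–Lieb algebra

$$e_i^2=\beta e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad e_ie_j=e_je_i\quad(|i-j|>1), \tag{1.1}$$

with $\beta=q+q^{-1}$, $q=e^{i\gamma}$ and $\gamma=\frac{\pi}{m+1}$. In the spin-$\frac12$ representation the hamiltonian

$$H=-\sum_{i=1}^{N-1}e_i \tag{1.2}$$

is the $U_qSU(2)$ invariant $XXZ$ chain [1]. Its scalar two-point operators $g_{k,l}$, which deform $-\frac12\vec\sigma_k\vec\sigma_l$, were introduced in [2]. The bulk exponent $x$ and the surface exponent $x_s$ are read off as follows. At distance $r$, the correlations decay as $r^{-2x}$ between two bulk points, as $r^{-(x+x_s)}$ between an end and a bulk point, and as $r^{-2x_s}$ between the two ends.

The Ising case $m=3$ was solved in [2]. Arndt and Heinzel [3] argued from an exchange symmetry that $x=h_{1,3}$ for all $m$, where

$$h_{r,s}=\frac{[(m+1)r-ms]^2-1}{4m(m+1)} .$$

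They confirmed this numerically for $m=\frac23$, but their chains were too short for $m\ge4$. Kaulke and Peschel [4] reached 100 sites by density matrix renormalization. For the Potts case $m=5$ they expected $x=\frac7{15}$, one of the Coulomb gas spinor exponents of Nienhuis and Knops [5]. They found four values between $0.397$ and $0.520$, depending on the parities of $k$ and $l$, and left the discrepancy open. Mong et al. [6] later identified a field of weights $(\frac1{15},\frac25)$ in the lattice parafermion of the Potts chain, by non-rigorous arguments. To our knowledge no decay exponent of $\langle g_{k,l}\rangle$ has been proved for any $m>3$.

Define

$$x_s=h_{1,3}=\frac{m-1}{m+1},\qquad x=h_{2,1}+h_{2,3}=\frac{m^2+3}{2m(m+1)}, \tag{1.3}$$

and measure the alternating part of the correlation by

$$D_l=(-1)^l\big(\langle g_{1,l}\rangle-\langle g_{1,l+1}\rangle\big). \tag{1.4}$$

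**Theorem.** *Let $m>3$ be real and fix $0<\eta<\frac12$.*

*(i) $D_l\ge0$ for every even $N$ and $2\le l<N$.*

*(ii) As $N\to\infty$ and $l\to\infty$ respectively,*

$$\langle g_{1,N}\rangle=N^{-2x_s+o(1)},\qquad D_l=l^{-(x+x_s)+o(1)} . \tag{1.5}$$

*The second estimate is uniform over all $N$ with $l\le(1-\eta)N$. It therefore also holds in any limit $N\to\infty$, that is, for the semi-infinite chain.*

*(iii) If $m$ is an integer, then uniformly for $\eta N\le k<N/2$,*

$$\langle g_{k,N+1-k}\rangle+\langle g_{k+1,N-k}\rangle\ \ge\ N^{-2x-o(1)} . \tag{1.6}$$

Since $h_{1,3}-x=\frac{m-3}{2m}>0$, both (1.5) and (1.6) are incompatible with a bulk exponent $h_{1,3}$.

The proof identifies $\langle g_{1,l}\rangle$ with the parafermionic observable of Smirnov and of Riva and Cardy [7, 8], whose relation to quantum group currents is explained in [9]. Summing its local relation over a domain is a known device [10]. The new step is to do so with one generator $e_l$ inserted, which turns an oscillating sum into a positive one. We estimate that sum with the mixing rate of Duminil-Copin and Manolescu [11]. The numerical values of the exponents rest on the recent preprints [12, 13], the second of which builds on [14].

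Section 2 recalls the operators, and section 3 gives two representations of the ground state. The exact identity is derived in section 4 and the theorem is proved in section 5. Section 6 discusses what remains open. The random-cluster results that we quote are stated in the appendix.

## 2. Two-point scalar operators

The operators of [2] are determined by $g_{k,k+1}=e_k-\beta^{-1}$ and

$$g_{k,l+1}=-q\,g_{k,l}\,g_{l,l+1}-q^{-1}g_{l,l+1}\,g_{k,l}=g_{k,l}-q\,g_{k,l}e_l-q^{-1}e_l\,g_{k,l}. \tag{2.1}$$

Put $b_i=e_i-q$, so that $b_i^{-1}=e_i-q^{-1}$. The operators also satisfy

$$g_{k,l+1}=b_l\,g_{k,l}\,b_l^{-1}\quad(k<l),\qquad g_{k,l}=b_k^{-1}g_{k+1,l}\,b_k\quad(k+1<l). \tag{2.2}$$

The first relation is the braid form of the definition [2, 4]. The second follows from it and from $b_{k+1}e_kb_{k+1}^{-1}=b_k^{-1}e_{k+1}b_k$, which one checks by expanding both sides.

We write $Q=\beta^2$ and $\mu=\beta-\beta^{-1}$. For $m>3$ we have $2<Q<4$ and $\mu>0$.

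## 3. Two representations of the ground state

### *3.1. Link patterns*

As in [2, 3], the $U_qSU(2)$ scalars are represented by link patterns, the non-crossing pairings of $N$ points. The bilinear form $\langle\alpha|\alpha'\rangle$ is $\beta$ raised to the number of loops formed when the reflection of $\alpha$ is placed on top of $\alpha'$.

In this basis $-H$ is an irreducible matrix with non-negative entries. By the Perron–Frobenius theorem it has a unique ground state $\Omega$, with positive components. We set $\langle O\rangle=\langle\Omega|O\Omega\rangle/\langle\Omega|\Omega\rangle$.

### *3.2. Random clusters*

A tile is a unit square carrying two disjoint arcs that join the midpoints of adjacent sides. It has two states. Let $T$ be the sum over all states of two rows of $N$ tiles, closed by a half-loop at the left end and at the right end. Each closed loop has weight $\beta$.

The operator $T$ is the isotropic member of the commuting family of double-row transfer matrices that generates $H$ [15, 16]. Hence $\Omega$ is an eigenvector of $T$. Since $T$ contains the identity and every $e_i$ with positive coefficients, it is a primitive matrix with Perron vector $\Omega$. With $\alpha_0=(12)(34)\cdots$ we obtain

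$$\langle O\rangle=\lim_{L\to\infty}\frac{\langle T^L\alpha_0|O\,T^L\alpha_0\rangle}{\langle T^L\alpha_0|T^L\alpha_0\rangle}. \tag{3.1}$$

Until the end of section 5.3, $\langle O\rangle$ denotes this ratio at finite $L$. All estimates will be uniform for $L$ large, and so pass to the limit.

The denominator of (3.1) is a sum over loop configurations on a rectangle of tiles. Label the corners of the tiles by $(i,j)$, with $0\le i\le N$ and $|j|\le2L$. The operator $O$ sits on the central line $j=0$, which strand $k$ of the chain crosses between $(k-1,0)$ and $(k,0)$.

Call the corners with $i+j$ odd *vertices*. Each tile contains one edge, the diagonal joining its two vertices. This edge is open if the arcs do not cross it. Let $\partial$ be the set of vertices on the perimeter; each of them is encircled by one half-loop. Put $a=(1,0)$.

By Euler's formula, the number of loops is twice the number of clusters, plus the number of open edges, minus the number of vertices. The loop weights therefore define the critical random-cluster measure $\phi$ with cluster weight $Q$ and free boundary conditions, on a piece of the square lattice [17]. We write $u\leftrightarrow v$ if $u$ and $v$ are in the same cluster.

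We need two modifications of this graph.

*Inserting $e_l$ on the central line.* For even $l$ this joins the vertices $(l\pm1,0)$, and we let $I_l$ be the event that they were already connected. For odd $l$ it cuts the vertex $(l,0)$ into an upper and a lower half, and we let $I_l$ be the event that the halves remain connected. In both cases $I_l$ is increasing. The weight of a configuration is multiplied by

$$\beta^{-1}+\mu\mathbf 1_{I_l}\quad(l\text{ even}),\qquad \beta-\mu\mathbf 1_{I_l}\quad(l\text{ odd}). \tag{3.2}$$

We denote the resulting measure by $\phi^e$.

*Joining $a$ to a vertex $y\in\partial$ by an open link outside the rectangle.* This multiplies the weight by $\beta^{-1}+\mu\mathbf 1_{a\leftrightarrow y}$, whose mean is

$$w_y=\beta^{-1}+\mu\,\phi(a\leftrightarrow y)\in[\beta^{-1},\beta].$$

We denote the resulting measure and averages by $\phi^y$ and $\langle\cdot\rangle^y$. Under $\phi^y$, connections may use the link.

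Making both modifications, in either order, gives

$$\langle e_l\rangle\big(\beta^{-1}+\mu\,\phi^e(a\leftrightarrow y)\big)=w_y\langle e_l\rangle^y .$$

Subtracting $w_y\langle e_l\rangle$ and using (3.2), we find

$$\mu\langle e_l\rangle\big[\phi^e(a\leftrightarrow y)-\phi(a\leftrightarrow y)\big]=w_y\big[\langle e_l\rangle^y-\langle e_l\rangle\big]=(-1)^l\mu\,w_yR_y, \tag{3.3}$$

where

$$R_y=\phi^y(I_l)-\phi(I_l).$$

## 4. An exact identity

### *4.1. Flipping a junction*

Orient every loop so that the vertices lie on its left. On the central line, odd strands then point down and even strands point up. The *marked loop* is the one through strand 1 on the central line. It is the outer boundary of the cluster of $a$, so its total turning is $2\pi$.

For a point $z$ on the marked loop, let $W(z)$ be the angle through which the loop has turned on its way from strand 1 to $z$. Set

$$\psi(z)=q^{2(W(z)-\pi)/\pi}, \tag{4.1}$$

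and set $\psi(z)=0$ off the marked loop. A left quarter turn multiplies $\psi$ by $q$.

A *junction* is either a tile or the place where $e_l$ may be inserted, with $l\ge2$. It has two states, and in each state its two arcs turn through the same angle $\theta$. For a tile, $\theta=\pm\pi/2$. For the insertion, $\theta=0$ without $e_l$ and $\theta=(-1)^{l+1}\pi$ with it. The angles of the two states always differ by $\pi$.

**Lemma.** *Fix the configuration outside a junction. Let $M$ be the weight of the whole configuration, times the sum of $\psi$ over the midpoints of the two arcs of the junction. Then $M$ is the same in both states.*

*Proof.* If the marked loop avoids the junction, $M=0$ in both states. Otherwise, in one state (angle $\theta$) it uses one arc and a second loop uses the other. In the other state (angle $\theta'$) these two loops are merged, and the weight is divided by $\beta$.

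In both states the marked loop first enters the junction with the same value $W=w$. In both states it finally leaves with $W=w+\theta$, because the rest of its path and its total turning are unchanged.

In the first state the midpoint has $W=w+\theta/2$. In the second state the two midpoints have $W=w+\theta'/2$ and $W=w+\theta-\theta'/2$. These equal $w+\theta/2\pm\pi/2$. The sum of $\psi$ therefore gains a factor $q+q^{-1}=\beta$, which cancels the change of weight. ∎

### *4.2. The correlation function as a loop observable*

Let $\psi_l$ be the value of $\psi$ on strand $l$ at the central line. We claim that for all link patterns and all $l\ge2$,

$$\langle\alpha|g_{1,l}\,\alpha'\rangle=(-1)^l\mu\,\psi_l\,\langle\alpha|\alpha'\rangle . \tag{4.2}$$

Take first $l=2$. If strands 1 and 2 lie on different loops, $e_1$ gives a factor $\beta^{-1}$ and both sides vanish. If they lie on the same loop, $e_1$ gives a factor $\beta$ and $W=\pi$, so that $\psi_2=1$. This proves (4.2) for $l=2$.

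Assume (4.2) for some $l$. In the term $g_{1,l}e_l$ of (2.1), $\psi$ is read on strand $l$ just above the inserted $e_l$. For either parity of $l$, multiplying this value by $q$ gives $\psi$ at the midpoint of the upper arc of $e_l$. In the same way, the term $q^{-1}e_lg_{1,l}$ gives $\psi$ at the midpoint of the lower arc. By the lemma,

$$\langle\alpha|(q\,g_{1,l}e_l+q^{-1}e_lg_{1,l})\,\alpha'\rangle=(-1)^l\mu\,(\psi_l+\psi_{l+1})\,\langle\alpha|\alpha'\rangle .$$

Inserting this in (2.1) gives (4.2) for $l+1$.

Averaging (4.2), we obtain

$$\langle g_{1,l}\rangle=(-1)^l\mu\,\phi[\psi_l],\qquad D_l=\mu\,\phi[\psi_l+\psi_{l+1}]. \tag{4.3}$$

At points that border the exterior of the rectangle, the turning $W$ does not depend on the configuration. To see this, close the path by a fixed exterior arc, which gives a simple closed curve. In particular $W=\pi$ on strand $N$, so

$$\langle g_{1,N}\rangle=\mu\,\phi\big(a\leftrightarrow(N-1,0)\big). \tag{4.4}$$

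Similarly, at the midpoint of the half-loop around $y\in\partial$ we have $\psi=\chi_y\mathbf 1_{a\leftrightarrow y}$. Here $\chi_y$ equals $q^{-2},\,q^{-1},\,1,\,q,\,q^2$ on the lower left side, the bottom, the right side, the top and the upper left side respectively.

### *4.3. Summation along the marked loop*

Along an arc that turns through $\theta$, the increment of $\psi$ is $q^{\theta/\pi}-q^{-\theta/\pi}$ times its value at the midpoint. The increments along the whole marked loop add up to

$$q^2-q^{-2}=\beta(q-q^{-1}).$$

Average this equality over configurations. The two states of a tile have opposite $\theta$ and equal $M$, so the contributions of the tiles cancel. Each half-loop has $\theta=\pi$. Dividing by $q-q^{-1}$, we obtain

$$\sum_{y\in\partial}\chi_y\,\phi(a\leftrightarrow y)=\beta . \tag{4.5}$$

Now repeat the argument with $e_l$ inserted. The tiles still cancel. The two arcs of $e_l$ contribute $(-1)^{l+1}(q-q^{-1})M$, and by the lemma $M$ can be evaluated in the state without $e_l$. The insertion multiplies the partition function by $\langle e_l\rangle$, so

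$$\langle e_l\rangle\sum_{y\in\partial}\chi_y\,\phi^e(a\leftrightarrow y)-(-1)^l\phi[\psi_l+\psi_{l+1}]=\beta\langle e_l\rangle . \tag{4.6}$$

Subtract $\langle e_l\rangle$ times (4.5) from (4.6), and use (3.3) and (4.3). The reflection $j\to-j$ conjugates $\chi_y$ and preserves $w_yR_y$, so $\chi_y$ may be replaced by its real part $c_y$. The result is

$$\boxed{\,D_l=\mu\sum_{y\in\partial}c_y\,w_y\,R_y\,},\qquad c_y=\begin{cases}\cos2\gamma&\text{on the left side,}\\ \cos\gamma&\text{on the top and bottom,}\\ 1&\text{on the right side.}\end{cases} \tag{4.7}$$

This holds for all even $N$, all $L\ge1$ and $2\le l<N$.

## 5. Results

Constants below may depend on $m$ and $\eta$. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if this holds in both directions. The boundary arm probabilities $\Pi(r,R)$ and $\Pi(R)=\Pi(1,R)$, and the mixing rate $\Delta(R)$, are defined in the appendix.

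### *5.1. Sign rule and end-to-end correlation*

Since $Q>1$, wiring two vertices together raises the probability of every increasing event. Hence $R_y\ge0$. For $m\ge3$ we have $2\gamma\le\pi/2$, so every $c_y$ is non-negative. Part (i) follows from (4.7).

The event in (4.4) requires an open arm of length of order $N$ at each of its two end points. Conversely, two such arms can be joined at constant cost. By (A1) and (A4),

$$\langle g_{1,N}\rangle\asymp\Pi(N)^2=N^{-2h_{1,3}+o(1)} . \tag{5.1}$$

### *5.2. A local comparison*

Let $f$ be the edge from $(l-1,0)$ to $(l,1)$ for even $l$, and the edge from $(l,0)$ to $(l+1,1)$ for odd $l$. Let $K$ be a rectangle of tiles of fixed size around $(l,0)$, whose four corners are not vertices. For any domain containing $K$ and any boundary conditions $\xi\le\xi'$ on it, we claim that

$$\phi^{\xi'}(I_l)-\phi^{\xi}(I_l)\ \asymp\ \phi^{\xi'}(f\text{ open})-\phi^{\xi}(f\text{ open}). \tag{5.2}$$

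Couple the two configurations outside $K$ monotonically, and condition on them. This reduces (5.2) to the case where the domain is $K$. There are finitely many boundary conditions on $K$, so it suffices to show that both sides are strictly positive when $\xi'$ merges two blocks of $\xi$.

Let $J$ be the event that these two blocks are connected. Then $\phi^{\xi'}$ is $\phi^\xi$ reweighted by $1+(Q-1)\mathbf 1_J$. The event $I_l$ can only grow when the blocks are merged. It is thus enough to show that $J$ has positive covariance with $I_l$ and with $\{f\text{ open}\}$.

The edge $f$ is pivotal for each of these three events in some configuration. For $I_l$, open a short path through $f$ that realizes the event, and close all other edges. For $J$, note that the interior of $K$ is 2-connected, so the two blocks can be joined to the two ends of $f$ by disjoint interior paths.

Opening $f$ therefore strictly raises the conditional probability of each event. Conditioning on the state of $f$ and applying the FKG inequality shows that both covariances are positive. This proves (5.2).

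### *5.3. Correlation between the end and the bulk*

Let $l$ be large, with $l\le(1-\eta)N$. Let $\Lambda_r$ denote the square lattice box of radius $r$ centred at an end of $f$, and put $R=\lfloor\eta l/10\rfloor$. We show that

$$D_l\asymp l\,\Pi(l)^2\Delta(l). \tag{5.3}$$

*Upper bound.* Let $B=\Lambda_R$, and let $E_y$ be the event that both $a$ and $y$ are connected to $B$. Let $\xi$ be the boundary condition induced on $B$ by the edges outside it, and let $\xi^y$ be the one induced when the link from $a$ to $y$ is added.

Put $G(\xi)=\phi_B^\xi(I_l)$. This function is increasing, and by (5.2) its values lie in an interval of length $\lesssim\Delta(R)$. By the domain Markov property,

$$R_y=\phi^y\big[G(\xi^y)-G(\xi)\big]+\frac{\mu}{w_y}\,\mathrm{Cov}_\phi\big(G(\xi),\mathbf 1_{a\leftrightarrow y}\big). \tag{5.4}$$

We have $\xi^y=\xi$ outside $E_y$, and $\phi^y\le Q\phi$. The first term is therefore $\lesssim\Delta(R)\,\phi(E_y)$.

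In the second term, split $\{a\leftrightarrow y\}$ according to whether $a$ is connected to $B$. The part where it is lies in $E_y$, and contributes $\lesssim\Delta(R)\,\phi(E_y)$.

For the other part, condition on the set $S$ of vertices connected to $B$ and on all edges touching $S$, as in [18]. This determines $G(\xi)$. The conditional probability of the event is zero if $a$ or $y$ lies in $S$. Otherwise it is the probability of $a\leftrightarrow y$ for the free measure on the complement of $S$. This is a decreasing function of $S$, so its covariance with $G(\xi)$ is non-positive by the FKG inequality. Altogether,

$$R_y\lesssim\Delta(R)\,\phi(E_y). \tag{5.5}$$

Let $d$ be the distance from $a$ to $y$. The event $E_y$ requires arms at $a$, at $y$, and across the half-annulus between the scales $d$ and $l$. By (A1),

$$\phi(E_y)\lesssim\begin{cases}\Pi(d)^2\,\Pi(d,l)\asymp\Pi(d)\,\Pi(l)& y\text{ on the left side},\ d\le l,\\ \Pi(l)\,\Pi(l,d)\,\Pi(d)\asymp\Pi(d)^2& y\text{ on the left side},\ d>l,\\ \Pi(N)^2e^{-cd/N}& y\text{ on the right side}.\end{cases}$$

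The top and bottom contribute at most $CNe^{-cL/N}$, which is negligible for $L$ large. Hence

$$\sum_y\phi(E_y)\lesssim\Pi(l)\sum_{d\le l}\Pi(d)+\sum_{d>l}\Pi(d)^2+N\,\Pi(N)^2\lesssim l\,\Pi(l)^2 .$$

The last step uses quasi-multiplicativity, (A4), and the fact that $\frac12<h_{1,3}<1$ for $m>3$. With (4.7), (5.5) and (A2), this gives the upper bound in (5.3).

*Lower bound.* All terms of (4.7) are non-negative. We keep only those $y$ on the left side that lie above $a$, at distance between $l$ and $2l$. There are of order $l$ of them, and they have $c_y=\cos2\gamma>0$.

Explore the annulus between $\Lambda_R$ and $\Lambda_{2R}$ as in (A3). If a double four-petal flower domain is found, reveal all edges outside its inner domain $\mathcal F$. Let $\mathcal G$ be the information revealed. Let $F_y$ be the event that the exploration succeeds and that, outside $\mathcal F$, the following connections occur:

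- one open petal is connected to $a$, and the other to $y$;
- one dual petal is dual-connected to the left side between $a$ and $y$, and the other to the left side below $a$.

The exploration succeeds with probability bounded below. The four outer petals are well separated, so they can be extended to their targets along disjoint corridors of width of order $l$. By (A1) this costs a constant for each corridor, and a factor of order $\Pi(l)$ at each of $a$ and $y$. Thus

$$\phi^y(F_y)\ge Q^{-1}\phi(F_y)\gtrsim\Pi(l)^2 .$$

As in (5.4),

$$R_y=\phi^y\big[\phi^y(I_l|\mathcal G)-\phi(I_l|\mathcal G)\big]+\frac{\mu}{w_y}\,\mathrm{Cov}_\phi\big(\phi(I_l|\mathcal G),\,\phi(a\leftrightarrow y|\mathcal G)\big). \tag{5.6}$$

The covariance is non-negative. Indeed, as the edges are revealed one at a time, the two conditional probabilities are martingales. Their increments have the same sign at each step, since opening the revealed edge raises both.

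The integrand of the first term is non-negative as well. On $F_y$, the dual paths keep the two open petals of $\mathcal F$ apart under $\phi$, while the link wires them together under $\phi^y$. By (A3) and (5.2), the integrand is $\gtrsim\Delta(R)$ on $F_y$.

Hence $R_y\gtrsim\Pi(l)^2\Delta(l)$, and summing over $y$ completes the proof of (5.3).

By (A2) and (A4), the right side of (5.3) decays with exponent

$$2h_{1,3}-1+\frac{m+3}{2m}=\frac{m-1}{m+1}+\frac{m^2+3}{2m(m+1)}=x_s+x .$$

Together with (5.1), this proves part (ii).

### *5.4. Both points in the bulk*

Let $m$ be an integer and $n=N/2$. We use reflection positivity in the form due to Lieb [19], in which the ground state is regarded as a matrix.

Fold a link pattern at its middle, so that points $i$ and $N+1-i$ become the $i$-th upper and lower points of a Temperley–Lieb diagram $u$ on $n$ strands. Let $*$ be reflection of diagrams, extended antilinearly. Let $\mathrm{Tr}$ close all strands and count loops with weight $\beta$. On link patterns, the bilinear form becomes $\mathrm{Tr}(u^*v)$.

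For $\beta=2\cos\frac{\pi}{m+1}$ with integer $m$, this form is positive semidefinite on diagrams with any numbers of upper and lower points. Modulo null vectors, the diagrams form a $C^*$-category [20]. We work in this quotient.

For $i<n$, the generator $e_i$ acts by left multiplication with $e_i$, and $e_{N-i}$ acts by right multiplication with $e_i$. Let $c$ be the diagram from $n+2$ to $n$ strands that joins strands $n$ and $n+1$. Let $P=1-\beta^{-1}e$ be the orthogonal projector on two strands. Drawing the diagrams shows that

$$e_n:\ u\mapsto c\,(u\otimes1\otimes1)\,c^*,\qquad g_{n,n+1}:\ u\mapsto c\,(u\otimes P)\,c^* . \tag{5.7}$$

Put $A=\sum_{i<n}e_i$. For $t\ge0$, the maps $u\mapsto e^{tA}ue^{tA}$ and $\exp(te_n)$ preserve positivity. By the Trotter formula, so does $e^{-tH}$. Applying it to the identity diagram and letting $t\to\infty$ shows that $\Omega\ge0$. We normalize $\mathrm{Tr}\,\Omega^2=1$.

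Since $b_i^*=b_i^{-1}$, the element $V_k=b_{n-1}\cdots b_k$ is unitary, with $V_n=1$. Set $c_k=V_k^*\,c\,(V_k\otimes1\otimes1)$. By (2.2) and (5.7), for $k,l\le n$ the operator $g_{k,N+1-l}$ acts as

$$u\mapsto V_k^*\,c\,(V_kuV_l^*\otimes P)\,c^*\,V_l=c_k\,(u\otimes P)\,c_l^* .$$

With $v_k=\Omega^{1/2}c_k(\Omega^{1/2}\otimes P)$, it follows that

$$\langle g_{k,N+1-l}\rangle=\mathrm{Tr}\,(v_kv_l^*). \tag{5.8}$$

The correlations across the middle of the chain thus form a Gram matrix. The Cauchy–Schwarz inequality for $v_1$ and $v_{k+1}-v_k$ gives

$$D_{N-k}\le\langle g_{1,N}\rangle^{1/2}\Big(\langle g_{k,N+1-k}\rangle^{1/2}+\langle g_{k+1,N-k}\rangle^{1/2}\Big).$$

For $\eta N\le k<n$, the estimates (5.1) and (5.3) yield

$$\langle g_{k,N+1-k}\rangle+\langle g_{k+1,N-k}\rangle\gtrsim\big(N\,\Pi(N)\,\Delta(N)\big)^2=N^{-2x+o(1)} .$$

This proves part (iii).

## 6. Conclusion

For all $m>3$ we have determined the decay of the end-to-end correlation and of the alternating part of the end-to-bulk correlation. The exponents are those of (1.3):

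| $m$ | $x$ | $x_s$ | $x$ proposed in [3] |
|---|---|---|---|
| 4 (tricritical Ising) | $19/40$ | $3/5$ | $3/5$ |
| 5 (three state Potts) | $7/15$ | $2/3$ | $2/3$ |
| 6 | $13/28$ | $5/7$ | $5/7$ |

For $m=5$, table 2 of [3] gives $D_8=0.2109$ and $D_{16}=0.0983$. The effective exponent $\log_2(D_8/D_{16})=1.10$ is close to $x+x_s=\frac{17}{15}$. A bulk exponent $h_{1,3}$ would give $\frac43$.

The following interpretation is not part of the proof. The exchange phase used in [3] fixes the spin of a field only modulo one. A field with weights $(h_{2,3},h_{2,1})$ has spin $h_{1,3}-1$, so it is allowed as well. The results suggest that it enters the lattice operator with an alternating sign, alongside the chiral field $(h_{1,3},0)$, as proposed for $m=5$ in [6]. It dominates exactly when $m>3$. Adding and subtracting the two powers would explain why the estimates of [4] for $m=5$ lie above $\frac7{15}$ at odd distances and below it at even distances.

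Three questions remain open. We have not proved an upper bound matching (1.6), nor a version of it for the infinite chain. We have not determined the decay of the smooth part $\langle g_{1,l}\rangle+\langle g_{1,l+1}\rangle$. For $m<3$, the positivity in (4.7) is lost.

## Appendix

We state the properties of the critical random-cluster model with $2<Q<4$ that are used above. The FKG inequality, the comparison of boundary conditions and domains, and the domain Markov property can be found in [17]. Put $\kappa=4\pi/\arccos(-\sqrt Q/2)=4(m+1)/m$.

Consider the half-plane $i\ge0$ with free boundary conditions. Let $\Pi(r,R)$ be the probability that an open path joins distance $r$ to distance $R$ from a given boundary point. Let $\Delta(R)$ be the probability that an edge at the centre of $\Lambda_R$ is open under wired boundary conditions, minus the same probability under free boundary conditions.

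**(A1) Crossing estimates** [10, 21]. A topological rectangle of bounded extremal length is crossed by an open path with probability bounded below, uniformly in the boundary conditions. The same holds for a dual path. We use the standard consequences:

- Events in regions separated by an annulus or half-annulus of fixed shape are independent up to constant factors.
- Arms can be extended and joined at constant cost. In particular $\Pi(r,\rho)\,\Pi(\rho,R)\asymp\Pi(r,R)$.
- A strip of width $N$ is crossed over a length $d\ge N$ with probability at most $Ce^{-cd/N}$.

**(A2) Mixing rate.** We have $\Delta(2R)\asymp\Delta(R)$ [11], and

$$\Delta(R)=R^{-\iota+o(1)},\qquad \iota=\frac{3\kappa}8-1=\frac{m+3}{2m}.$$

This is Theorem 1.1 of [13], which uses the convergence of the loops proved in [12] and the continuum estimate of [14].

**(A3) Flower domains** [11]. An inner flower domain on $\Lambda_R$ contains $\Lambda_R$ and is bounded by alternately open and dual-open paths, called petals, whose end points lie on $\partial\Lambda_R$. Outer flower domains are defined in the same way. A flower domain is well separated if these end points are at mutual distances of order $R$.

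With probability bounded below, uniformly in the boundary conditions, an exploration of interfaces between $\Lambda_R$ and $\Lambda_{2R}$ reveals a double four-petal flower domain [11, Lemma 3.4]. This consists of a well separated inner and a well separated outer flower domain, with four petals each. Corresponding petals are joined by open or dual-open paths.

In such an inner domain, wiring the two open petals together raises the probability that a central edge is open by at least $c\Delta(R)$. This is the estimate for boosting pairs of boundary conditions in [11, section 4, in particular Theorems 4.1 and 4.8].

**(A4) Boundary arm exponent.** For every $\epsilon>0$ and all $1\le r\le R$,

$$(r/R)^{h_{1,3}+\epsilon}\lesssim\Pi(r,R)\lesssim(r/R)^{h_{1,3}-\epsilon},$$

with constants depending on $\epsilon$.

This follows by a standard argument. Take a square of size $R$ with one wired and one free boundary arc, and a point in the middle of a free side. Up to lattice rounding, the interface comes within distance $tR$ of that point exactly when the half-disc of radius $tR$ is connected to the wired arc. By (A1), this has probability $\asymp\Pi(tR,R)$.

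As $R\to\infty$ the interface converges to chordal $\mathrm{SLE}_\kappa$ [12]. That curve meets the half-disc with probability $\asymp t^{8/\kappa-1}$ [22], and $8/\kappa-1=h_{1,3}$. So $\Pi(tR,R)\asymp t^{h_{1,3}}$ for all large $R$, with constants independent of $t$. Choosing $t$ small in terms of $\epsilon$ and applying quasi-multiplicativity over successive scales gives the claim.

## References

[1] V. Pasquier and H. Saleur, Nucl. Phys. B 330 (1990) 523.

[2] H. Hinrichsen, P. P. Martin, V. Rittenberg and M. Scheunert, Nucl. Phys. B 415 (1994) 533.

[3] P. F. Arndt and T. Heinzel, J. Phys. A 28 (1995) 3567.

[4] M. Kaulke and I. Peschel, *A DMRG study of the q-symmetric Heisenberg chain*, cond-mat/9802175.

[5] B. Nienhuis and H. J. F. Knops, Phys. Rev. B 32 (1985) 1872.

[6] R. S. K. Mong, D. J. Clarke, J. Alicea, N. H. Lindner and P. Fendley, *Parafermionic conformal field theory on the lattice*, arXiv:1406.0846.

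[7] S. Smirnov, *Towards conformal invariance of 2D lattice models*, Proc. ICM Madrid (2006).

[8] V. Riva and J. Cardy, J. Stat. Mech. (2006) P12001.

[9] Y. Ikhlef, R. Weston, M. Wheeler and P. Zinn-Justin, *Discrete holomorphicity and quantized affine algebras*, arXiv:1302.4649.

[10] H. Duminil-Copin, V. Sidoravicius and V. Tassion, Commun. Math. Phys. 349 (2017) 47.

[11] H. Duminil-Copin and I. Manolescu, *Planar random-cluster model: scaling relations*, Forum Math. Pi 10 (2022) e23, arXiv:2011.15090.

[12] OpenAI, *Square-lattice FK interfaces and nested loops for $1\le q<4$*, preprint (2026), github.com/openai/math.

[13] Y. R. Pei, *Mixing-rate and thermal exponents for planar random-cluster models*, arXiv:2612.12312.

[14] H. Liu, B. Wu and Z. Zhuang, *Mixing rate exponent of planar Fortuin–Kasteleyn percolation*, arXiv:2502.09950.

[15] E. K. Sklyanin, J. Phys. A 21 (1988) 2375.

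[16] P. A. Pearce, J. Rasmussen and J.-B. Zuber, J. Stat. Mech. (2006) P11017.

[17] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

[18] J. van den Berg, O. Häggström and J. Kahn, Random Struct. Algorithms 29 (2006) 417.

[19] E. H. Lieb, Phys. Rev. Lett. 62 (1989) 1201.

[20] V. F. R. Jones, Invent. Math. 72 (1983) 1; F. M. Goodman, P. de la Harpe and V. F. R. Jones, *Coxeter Graphs and Towers of Algebras* (Springer, 1989).

[21] H. Duminil-Copin, I. Manolescu and V. Tassion, Probab. Theory Relat. Fields 181 (2021) 401.

[22] T. Alberts and M. J. Kozdron, Electron. Commun. Probab. 13 (2008) 448.
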